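\documentclass[twoside,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf A Short Proof of the Stability of Wave Patterns for the Inflow Problem of the Full Compressible Navier-Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Qin and Wang proved that the superposition of a subsonic boundary layer, a viscous contact wave and a rarefaction wave of arbitrary amplitude is asymptotically stable for the inflow problem of the full compressible Navier-Stokes equations. We give a short, self-contained proof of their theorem. The perturbation is measured in logarithmic variables, in which its entropy component satisfies an equation in divergence form. The critical terms created by the contact wave are then controlled by a one-line identity for the weight $(1+t+x^2)^{-1}$. This replaces both the heat kernel inequality and the cubic correction of the energy in the earlier argument.
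\end{abstract}

\section{Introduction}

A viscous, heat-conducting perfect gas on the half line is governed by
\begin{equation}\label{euler}
\left\{\begin{aligned}
&\rho_t+(\rho u)_x=0,\\
&(\rho u)_t+(\rho u^2+p)_x=\mu u_{xx},\\
&\big[\rho(e+\tfrac{u^2}2)\big]_t+\big[\rho u(e+\tfrac{u^2}2)+pu\big]_x=\kappa\theta_{xx}+\mu(uu_x)_x,
\end{aligned}\right.\qquad x>0,\ t>0.
\end{equation}
Here $\rho,u,\theta$ are the density, velocity and temperature, $p=R\rho\theta$, $e=c_v\theta$ and $c_v=R/(\gamma-1)$. The constants satisfy $\mu,\kappa,R>0$ and $\gamma>1$. In the \emph{inflow problem} one prescribes at $x=0$ a constant state $(\rho_-,u_-,\theta_-)$ with $u_->0$, and the initial data tend to a constant state $(\rho_+,u_+,\theta_+)$ as $x\to+\infty$.

Matsumura \cite{M} observed that the large-time behavior of such problems may involve a stationary boundary layer (BL-solution) in addition to the waves of the Riemann problem. Its stability, alone or with a rarefaction wave, was shown in \cite{MN} for isentropic flow and in \cite{HLS} for \eqref{euler}. Viscous contact waves on the whole line were treated with anti-derivatives in \cite{HMX,HXY}, and by a direct energy method by Huang, Li and Matsumura \cite{HLM}. Building on \cite{HLM}, Qin and Wang \cite{QW} proved the stability of the superposition of a subsonic BL-solution, a viscous contact wave and a large 3-rarefaction wave. Degenerate layers are considered in \cite{QW2}, and patterns containing a shock in \cite{KVW,HKLO}. Our purpose is to simplify the proof of the theorem of \cite{QW}.

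The main difficulty comes from the contact wave. In Lagrangian coordinates it leaves in the energy estimate of a perturbation $Z$ the term
\[
\iint(1+t)^{-1}e^{-cx^2/(1+t)}|Z|^2\,dx\,dt,
\]
which has no favorable sign and is not controlled by Gronwall's inequality. The established remedy is the heat kernel inequality of \cite{HLM}, which remains in use in recent work such as \cite{WZ}. In \cite{QW} it is applied to a linear combination of the volume and temperature perturbations. The equation for this combination produces a term of size $|Z|^2|Z_x|$, which has to be removed by differentiating a cubic functional in time. The resulting boundary terms must then be estimated as well.

Our proof differs in three respects.

(1) We use the exact difference $h$ of the specific entropies. It satisfies $h_t=J_x+f$, where $J$ is square integrable and $f$ is, apart from small terms, quadratic in \emph{derivatives}. The term $|Z|^2|Z_x|$ therefore does not occur in its estimate.

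(2) For such an equation the weighted estimate follows at once from the identity
\begin{equation}\label{key}
\omega=2\big((1+t)\omega\big)_t+(x\omega)_x,\qquad \omega=\frac1{1+t+x^2}.
\end{equation}
No heat kernel is needed. The acoustic components are estimated with the primitive of the same weight.

(3) The profile is corrected so that the perturbation vanishes on the boundary, and the weighted norm is included in the bootstrap quantity $X$. All error terms are then estimated once, in Lemma \ref{lem:err}. The proof reduces to the inequality $X^2\le C(\text{data}+X^3)$, with a single boundary term to estimate.

The rest of the argument follows known lines. The relative entropy identity is that of \cite{HXY,QW}, and the estimate of the volume gradient goes back to Kanel' \cite{K}. The separation of the weighted estimate into an acoustic and an entropic part, with a pressure-velocity cross term for the former, is due to \cite{HLM}. Logarithmic pressure and entropy variables appear, with different weights, in the three-dimensional analysis of \cite{HLWX}. Our bounds for the residual of the profile are close to those in \cite[Section 2]{WZ}. No stability estimate from these papers is used. We quote only the stable manifold theorem, the existence of the self-similar profile that defines the contact wave, Hardy's inequality and the $L^2$ theory of the heat equation.

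In the Lagrangian mass coordinate, again called $x$, and with $v=1/\rho$, the problem for $Y=(v,u,\theta)$ becomes
\begin{equation}\label{ns}
\left\{\begin{aligned}
&v_t=u_x,\\
&u_t+p_x=\mu\Big(\frac{u_x}v\Big)_x,\qquad\qquad x>\sigma t,\ t>0,\\
&c_v\theta_t+pu_x=\kappa\Big(\frac{\theta_x}v\Big)_x+\mu\frac{u_x^2}v,\\
&Y(t,\sigma t)=W_-,\qquad Y(0,x)=Y_0(x).
\end{aligned}\right.
\end{equation}
Here $p=R\theta/v$, $W_\pm=(v_\pm,u_\pm,\theta_\pm)$ and $\sigma=-u_-/v_-<0$. As in \cite{QW}, the data are always compatible: $Y_0(0)=W_-$. Let $s=c_v\ln\theta+R\ln v$ be the entropy and $\lambda_3=\sqrt{\gamma p/v}$ the third characteristic speed. The subsonic region is $\Omega^+_{sub}=\{v,\theta>0,\ 0<u<\sqrt{\gamma R\theta}\}$. We consider states $W_*=(v_*,u_*,\theta_*)$ and $W^*=(v^*,u^*,\theta^*)$ that connect $W_-$ to $W_+$ along the following wave curves.
\begin{itemize}
\item $W_-\in BL(W_*)$: $u_-/v_-=u_*/v_*$, and $(u_-,\theta_-)$ lies on the local stable curve described in Section 2.1.
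\item $W_*\in CD(W^*)$: $u_*=u^*$ and $p_*=p^*$.
\item $W^*\in R_3(W_+)$: $v^*\ge v_+$, $s^*=s_+$ and $u^*=u_+-\int_{v_+}^{v^*}\lambda_3(v,s_+)\,dv$.
\end{itemize}
Any of the three waves may be trivial.

\medskip
\noindent{\bf Notations.} We put $\xi=x-\sigma t$, $\tau=1+t$ and $D_T=\{0<t<T,\ x>\sigma t\}$. The derivative $z_t$ is taken at fixed $x$, and $\dot z=z_t+\sigma z_x$ is the time derivative at fixed $\xi$. The norms of $L^2$, $H^1$ and $L^\infty$ on $\{\xi>0\}$ are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_\infty$. The norm of $L^2(D_T)$ is $\|\cdot\|_T$. Function spaces such as $C([0,T];H^1)$ refer to the variables $(t,\xi)$. The positive constants $c,C$ depend only on $\mu,\kappa,R,\gamma$, on the exponent $q$ of Section 2.3 and on the compact sets in Theorem \ref{main}.

\section{Preliminaries and main results}

We recall the three waves and derive the bounds that will be needed.

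\subsection{BL-solution}

The BL-solution $W^B=(V^B,U^B,\Theta^B)(\xi)$ is a solution of the equations in \eqref{ns} with $W^B(0)=W_-$ and $W^B(+\infty)=W_*$. Integration over $(\xi,\infty)$ gives $V^B=-U^B/\sigma$ and, omitting superscripts,
\[
\begin{aligned}
\mu U'&=U(U-u_*)+R\Theta-R\theta_*U/u_*,\\
\kappa\Theta'&=U\big[c_v(\Theta-\theta_*)+R\theta_*(U-u_*)/u_*-\tfrac12(U-u_*)^2\big].
\end{aligned}
\]
The Jacobian determinant of this system at $(u_*,\theta_*)$ is $c_v(u_*^2-\gamma R\theta_*)/(\mu\kappa)$. For $W_*\in\Omega^+_{sub}$ it is negative, so the equilibrium is a saddle. By the stable manifold theorem, the orbits that remain near it for $\xi\ge0$ form a curve and converge exponentially, with constants locally uniform in $W_*$. This is the curve in the definition of $BL(W_*)$. With $\delta^B=|(u_--u_*,\theta_--\theta_*)|$, the differential equations then give
\begin{equation}\label{bl}
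|\partial_\xi^n(W^B-W_*)|\le C\delta^Be^{-c\xi},\qquad n=0,1,2.
\end{equation}
If $W_-=W_*$, then $W^B\equiv W_*$ and the subsonic condition is not needed.

\subsection{Viscous contact wave}

Let $\Theta^{CD}=\Theta^{Sim}(x/\sqrt\tau)$ be the positive self-similar solution of
\[
\Theta_t=\alpha\Big(\frac{\Theta_x}{\Theta}\Big)_x,\qquad \Theta(t,-\infty)=\theta_*,\quad\Theta(t,+\infty)=\theta^*,\qquad
\alpha=\frac{\kappa p_*(\gamma-1)}{R^2\gamma},
\]
which exists and is unique \cite{DP,HMX}. The viscous contact wave $W^{CD}$ is completed by
\[
V^{CD}=\frac{R\Theta^{CD}}{p_*},\qquad U^{CD}=u_*+\frac{\kappa(\gamma-1)}{R\gamma}\frac{\Theta^{CD}_x}{\Theta^{CD}}.
\]
It satisfies $V^{CD}_t=U^{CD}_x$ and $c_v\Theta^{CD}_t+p_*U^{CD}_x=\kappa(\Theta^{CD}_x/V^{CD})_x$, and its pressure is the constant $p_*$.

The function $L(y)=(\ln\Theta^{Sim})'(y)$ solves $L'=-y\Theta^{Sim}L/(2\alpha)$. Hence $\Theta^{Sim}$ is monotone, and $|L|$ lies between two Gaussians multiplied by $|L(0)|$. Since $\int L=\ln(\theta^*/\theta_*)$, we get $|L|\le C\delta^{CD}e^{-cy^2}$ with $\delta^{CD}=|\theta^*-\theta_*|$. The equation gives the same bound for each derivative of $L$. Therefore, for each $i+j\ge1$,
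\begin{equation}\label{cd}
\begin{aligned}
|\partial_t^i\partial_x^j(V^{CD},\sqrt\tau\,(U^{CD}-u_*),\Theta^{CD})|&\le C\delta^{CD}\tau^{-i-j/2}e^{-cx^2/\tau},\\
|W^{CD}-W_*|\mathbf 1_{x\le0}+|W^{CD}-W^*|\mathbf 1_{x\ge0}&\le C\delta^{CD}e^{-cx^2/\tau}.
\end{aligned}
\end{equation}
In particular, derivatives of $U^{CD}$ decay faster by a factor $\tau^{-1/2}$.

\subsection{Rarefaction wave}

We use the smoothing of \cite{HMS,QW}. Let $w_-=\lambda_3(W^*)$ and $w_+=\lambda_3(W_+)$, so that $0<w_-\le w_+$. Fix $q\ge2$ (in \cite{QW}, $q\ge16$) and let $0<\eps\le1$. Let $w(\tau,x)$ solve
\[
w_\tau+ww_x=0,\qquad w(0,x)=w_0(x)=w_-+\frac{w_+-w_-}{\Gamma(q+1)}\int_0^{\eps\max(x,0)}y^qe^{-y}\,dy.
\]
Define $W^R(t,x)$ as the point of $R_3(W_+)$ at which $\lambda_3=w(1+t,x)$. Then $W^R$ is a smooth function of $w$, it solves \eqref{ns}$_{1\text{--}3}$ with $\mu=\kappa=0$, and $U^R$ increases with $w$. Moreover $W^R=W^*$ for $x\le w_-\tau$.

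\begin{lemma}\label{lem:r}
We have $0\le w_x\le C\eps^{1/4}\tau^{-3/4}$, and $g=|w_{xx}|+w_x^2$ satisfies
\[
\|g\|_{L^2(D_\infty)}+\|g\|_{L^{4/3}_tL^1_x}\le C\eps^{1/4}.
\]
\end{lemma}

\begin{proof}
Put $m=w_0'$. At the point $x=y+\tau w_0(y)$,
\[
w_x=\frac{m(y)}{1+\tau m(y)},\qquad w_{xx}=\frac{m'(y)}{(1+\tau m(y))^3},\qquad dx=(1+\tau m)\,dy.
\]
Thus $0\le w_x\le C\ell$, where $\ell=\min(\eps,\tau^{-1})\le\eps^{1/4}\tau^{-3/4}$. Like $m$, the function $w_x$ first increases and then decreases, so $\int|w_{xx}|\,dx=2\sup_x w_x$. Also $\int w_x\,dx=w_+-w_-$. Hence $\int g\,dx\le C\ell$, and $\int_0^\infty\ell^{4/3}dt\le4\eps^{1/3}$. Finally $\iint w_x^4\le C\int\ell^3dt\le C\eps^2$, and
\[
\iint w_{xx}^2\le\int_0^\infty\!\!\int_0^\infty\frac{m'^2}{(1+\tau m)^5}\,d\tau\,dy=\frac14\int_0^\infty\frac{m'^2}{m}\,dy\le C\eps^2.\qedhere
\]
\end{proof}

\subsection{Main results}

The superposition wave is
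\[
\bar W=(\bar V,\bar U,\bar\Theta)=W^B+W^{CD}+W^R-W_*-W^*.
\]

\begin{theorem}\label{main}
Let $K\subset(0,\infty)^3$ and $K_0\subset\Omega^+_{sub}$ be compact. There are $\delta_0,\eps_0>0$ with the following property. Let $W_*,W^*,W_+\in K$ satisfy $W_*\in CD(W^*)$ and $W^*\in R_3(W_+)$. Assume either that $W_*\in K_0$ and $W_-\in BL(W_*)$, or that $W_-=W_*$. If $0<\eps\le\eps_0$ and
\[
\delta^B+\delta^{CD}+\|Y_0-\bar W(0)\|_1\le\delta_0,
\]
then \eqref{ns} has a unique global solution with $v,\theta>0$ such that
\[
\begin{gathered}
Y-\bar W\in C([0,\infty);H^1),\qquad (v-\bar V)_x\in L^2(0,\infty;L^2),\\
(u-\bar U)_x,\ (\theta-\bar\Theta)_x\in L^2(0,\infty;H^1).
\end{gathered}
\]
Moreover,
\[
\lim_{t\to\infty}\|(Y-\bar W)(t)\|_\infty=0.
\]
\end{theorem}

The first alternative is Theorem 2.2 of \cite{QW}. The amplitude $|W_+-W^*|$ of the rarefaction wave is arbitrary; as in \cite{QW}, only its smoothing parameter $\eps$ is small. The choice $W_-=W_*$, $W^*=W_+$ gives Theorem 2.1 of \cite{QW} on the single contact wave.

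\section{Stability analysis}

Throughout this section $\omega=(\tau+x^2)^{-1}$ and
\[
\delta=\delta^B+\delta^{CD}+\eps^{1/4},\qquad \varrho=\xi^{-2}+\omega+\tau^{-5/4},
\]
and $\delta\le1$ is small. The three terms of $\varrho$ correspond to the three waves.

\subsection{Reformulation of the problem}

On the boundary, $\bar W$ differs from $W_-$ by
\[
d(t)=(d_1,d_2,d_3)(t)=W^{CD}(t,\sigma t)-W_*.
\]
By \eqref{cd}, $d$ and its derivatives are $O(\delta^{CD}e^{-ct})$. We remove this discrepancy without disturbing the mass equation. Set
\[
A(t)=-\int_t^\infty(d_2+\sigma d_1)\,dt',\qquad \Psi=\big(A+(A+d_1)\xi\big)e^{-\xi},\qquad \hat W=(\Psi_x,\Psi_t,d_3e^{-\xi}).
\]
At $\xi=0$ we have $\Psi_x=d_1$ and $\Psi_t+\sigma\Psi_x=A'$, so $\hat W=d$ there. Also, $\hat W$ and its derivatives are $O(\delta^{CD}e^{-c(\xi+t)})$. The corrected profile
\[
W=(V,U,\Theta)=\bar W-\hat W,\qquad P=R\Theta/V,
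\]
equals $W_-$ on the boundary and satisfies
\begin{equation}\label{prof}
\begin{gathered}
V_t=U_x,\qquad U_t+P_x=\mu\Big(\frac{U_x}V\Big)_x+Q_1,\\
c_v\Theta_t+PU_x=\kappa\Big(\frac{\Theta_x}V\Big)_x+\mu\frac{U_x^2}V+Q_2.
\end{gathered}
\end{equation}
The last two equations define the residual $Q=(Q_1,Q_2)$. Since $W=W^R+O(\delta)$, the functions $V$ and $\Theta$ are bounded above and below by positive constants.

\begin{lemma}\label{lem:prof}
In $D_\infty$,
\begin{gather}
|W_x|\le C\delta\min(1,\sqrt\varrho,\sqrt\tau\,\varrho),\qquad |W_{xx}|\le C(\delta\sqrt\varrho+|w_{xx}|),\label{p1}\\
U_x\ge-C\delta\varrho,\qquad |c_v\Theta_t+PU_x|\le C\delta\varrho,\label{p2}\\
\|Q\|_{L^2(D_\infty)}+\|Q\|_{L^{4/3}_tL^1_x}\le C\delta.\label{p3}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{bl}, \eqref{cd} and Lemma \ref{lem:r}, both $|W_x|$ and $|W_{xx}|-C|w_{xx}|$ are at most
\[
C\delta\big(e^{-c\xi}+\tau^{-1/2}e^{-cx^2/\tau}+\tau^{-3/4}\big).
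\]
Since $e^{-c\xi}\le C\xi^{-2}$ and $\tau^{-1}e^{-cx^2/\tau}\le C\omega$, this gives \eqref{p1}.

Divide $D_\infty$ into the zones $x\le\sigma t/2$, $\ \sigma t/2<x\le w_-\tau$ and $x>w_-\tau$. In the first two, $W^R=W^*$. In the last two, $\xi\ge|\sigma|t/2$. In the first and the last, $|x|\ge ct$, so $e^{-cx^2/\tau}\le Ce^{-c'(\xi+t)}$. Hence in these zones $W$ agrees with $W^B$, $W^{CD}$ and $W^R$ respectively, up to an error that is $O(\delta e^{-c(\xi+t)})$ together with its derivatives of order at most two.

The quantities in \eqref{p2} and \eqref{p3} are smooth functions of the bounded variables $(W,W_t,W_x,W_{xx})$. It is therefore enough to check these estimates for each wave separately.
\begin{itemize}
\item For $W^B$, we have $Q=0$ and $|U_x|+|\Theta_t|\le C\delta e^{-c\xi}$.
\item For $W^{CD}$, we have $Q=\big(U_t-\mu(U_x/V)_x,\,-\mu U_x^2/V\big)=O(\delta\tau^{-3/2}e^{-cx^2/\tau})$ and $|U_x|+|\Theta_t|\le C\delta\omega$.
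\item For $W^R$, we have $U_x\ge0$, $c_v\Theta_t+PU_x=0$ and $|Q|\le Cg$, and Lemma \ref{lem:r} applies.\qedhere
\end{itemize}
\end{proof}

We measure the perturbation by
\[
Z=(\phi,\psi,\zeta)=\Big(\ln\frac vV,\ u-U,\ \ln\frac\theta\Theta\Big),\qquad Z|_{\xi=0}=0.
\]
The perturbations of the entropy and of the logarithm of the pressure are then linear in $Z$:
\[
h=\frac{s(v,\theta)-s(V,\Theta)}{c_v}=\zeta+(\gamma-1)\phi,\qquad r=\ln\frac pP=\zeta-\phi=h-\gamma\phi.
\]
Dividing the temperature equation in \eqref{ns} by $\theta$ gives
\[
s_t=\kappa\Big(\frac{\theta_x}{v\theta}\Big)_x+\kappa\frac{\theta_x^2}{v\theta^2}+\mu\frac{u_x^2}{v\theta}.
\]
We treat \eqref{prof} in the same way and subtract. The result is
\begin{equation}\label{pert}
\phi_t=F,\qquad \psi_t+(p-P)_x=\mu F_x-Q_1,\qquad h_t=J_x+f,
\end{equation}
where
\begin{equation}\label{flux}
\begin{aligned}
F&=\frac{u_x}v-\frac{U_x}V=\frac1v\big[\psi_x-(e^\phi-1)U_x\big],\\
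J&=\frac\kappa{c_v}\Big(\frac{\theta_x}{v\theta}-\frac{\Theta_x}{V\Theta}\Big)=\frac\kappa{c_vv}\Big[\zeta_x-(e^\phi-1)\frac{\Theta_x}\Theta\Big],\\
c_vf&=\kappa\Big(\frac{\theta_x^2}{v\theta^2}-\frac{\Theta_x^2}{V\Theta^2}\Big)+\mu\Big(\frac{u_x^2}{v\theta}-\frac{U_x^2}{V\Theta}\Big)-\frac{Q_2}\Theta.
\end{aligned}
\end{equation}

The following local result is standard. A proof is included in the Appendix.

\begin{proposition}[Local existence]\label{local}
Suppose that $Y_0(0)=W_-$, $\|Y_0-W_+\|_1\le M$ and $v_0,\theta_0\ge1/M$. Then there is $t_0=t_0(M)>0$ such that \eqref{ns} has a unique solution with $v,\theta>0$, $Y-W_+\in C([0,t_0];H^1)$ and $u_{xx},\theta_{xx}\in L^2(D_{t_0})$.
\end{proposition}

For such a solution on $[0,T]$, define $X=X(T)\geq0$ by
\[
X^2=\sup_{t\le T}\|Z(t)\|_1^2+\|Z_x\|_T^2+\|(\psi_{xx},\zeta_{xx})\|_T^2+\|\sqrt\omega\,Z\|_T^2.
\]

\begin{proposition}[A priori estimate]\label{apriori}
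There is $C_0\ge1$, independent of $T$, such that $X\le1$ implies
\[
X^2\le C_0N,\qquad\text{where}\quad N=\|Z(0)\|_1^2+\delta+X^3.
\]
\end{proposition}

\subsection{Error estimates}

Assume that $X\le1$. Then $\|Z\|_\infty^2\le2\|Z\|\|Z_x\|\le X^2\le1$, so $v$ and $\theta$ are bounded above and below by positive constants. We write $\E$ for any function such that
\[
\|\E\|_T\le C(\delta+X^2).
\]
Thus $\|\E\|_T^2\le CN$, and $\iint_{D_T}|z\,\E|\le CN$ whenever $\|z\|_T\le CX$.

\begin{lemma}\label{lem:err}
We have $Q=\E$, $f=\E$, and
\begin{equation}\label{lin}
\begin{gathered}
F=\frac{\psi_x}v+\E,\quad F_x=\frac{\psi_{xx}}v+\E,\quad J=\frac{\kappa\zeta_x}{c_vv}+\E,\quad J_x=\frac{\kappa\zeta_{xx}}{c_vv}+\E,\\
(p-P)_x=pr_x+\E,\quad (v-V)_x=v\phi_x+\E,\\
(\theta-\Theta)_x=\theta\zeta_x+\E,\quad(\theta-\Theta)_{xx}=\theta\zeta_{xx}+\E.
\end{gathered}
\end{equation}
Moreover,
\begin{equation}\label{small}
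\iint_{D_T}\Big[\delta\varrho|Z|^2+|Z|(|f|+|Q|)+\tau^{-1/2}|Z|^2(|W_x|+|Z_x|)\Big]\le CN.
\end{equation}
\end{lemma}

\begin{proof}
We use Hardy's inequality $\|Z/\xi\|\le2\|Z_x\|$, the definition of $X$ and the integrability of $\tau^{-5/4}$ to obtain the first of the bounds
\begin{equation}\label{two}
\|\sqrt\varrho\,Z\|_T\le CX,\qquad \|Z\|_{L^4_tL^\infty_x}\le CX.
\end{equation}
The second follows from $\|Z\|_\infty^4\le4\|Z\|^2\|Z_x\|^2$.

By \eqref{p1}, \eqref{p3} and Lemma \ref{lem:r}, each of $|W_x||Z|$, $|W_x||Z_x|$, $|W_{xx}||Z|$ and $Q$ is an $\E$. So is $|Z_x||(\psi_x,\zeta_x)|$, because
\[
\big\||Z_x||(\psi_x,\zeta_x)|\big\|_T^2\le\sup_{t\le T}\|Z_x\|^2\int_0^T\|(\psi_x,\zeta_x)\|_\infty^2\,dt\le CX^4.
\]
Now differentiate \eqref{flux} and the relations
\[
p-P=P(e^r-1),\qquad v-V=V(e^\phi-1),\qquad \theta-\Theta=\Theta(e^\zeta-1).
\]
Every remainder in \eqref{lin} is bounded by a constant times the sum of the five functions just listed. The same is true of $f$, since
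\[
|f|\le C\big(\psi_x^2+\zeta_x^2+|W_x||Z_x|+|W_x|^2|Z|+|Q|\big).
\]

It remains to prove \eqref{small}. H\"older's inequality, \eqref{p3} and \eqref{two} give $\iint|Z||Q|\le C\delta X$. The other terms of $|Z||f|$ contribute at most $C(X^3+\delta X^2)$. The terms $\delta\varrho|Z|^2$ and $\tau^{-1/2}|W_x||Z|^2$ contribute at most $C\delta X^2$, by \eqref{p1} and \eqref{two}. Finally,
\[
\iint_{D_T}\tau^{-1/2}|Z|^2|Z_x|\le\|\tau^{-1/2}\|_{L^4_t}\,\|Z\|_{L^4_tL^\infty_x}\,\sup_{t\le T}\|Z\|\;\|Z_x\|_T\le CX^3.\qedhere
\]
\end{proof}

\subsection{Energy estimates}

Proposition \ref{apriori} is the sum of the next three lemmas. Terms that contain an undifferentiated component of $Z$ as a factor vanish on the boundary, so they may be integrated by parts freely.

\begin{lemma}\label{lem:zero}
$\displaystyle\sup_{t\le T}\|Z\|^2+\|(\psi_x,\zeta_x)\|_T^2\le CN$.
\end{lemma}

\begin{proof}
Let $\Phi(z)=e^z-1-z\ge0$. The relative entropy
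\[
\eta=\tfrac12\psi^2+c_v\Theta\big[(\gamma-1)\Phi(\phi)+\Phi(\zeta)\big]
\]
is comparable to $|Z|^2$. Since $c_v\zeta_t=c_vh_t-RF$ and $R\Theta(e^\zeta-e^\phi)=v(p-P)$,
\[
\eta_t=\psi\psi_t+c_v(\theta-\Theta)h_t-(p-P)vF+c_v\Theta_t\big[(\gamma-1)\Phi(\phi)+\Phi(\zeta)\big].
\]
By \eqref{flux},
\[
(p-P)vF=(p-P)\psi_x-PU_x(e^r-1)(e^\phi-1),
\]
and $(e^r-1)(e^\phi-1)=\Phi(\zeta)-\Phi(r)-\Phi(\phi)$. Using \eqref{pert} we obtain
\[
\begin{aligned}
\eta_t+\big((p-P)\psi\big)_x={}&\psi(\mu F_x-Q_1)+c_v(\theta-\Theta)(J_x+f)-PU_x\big[\Phi(r)+\gamma\Phi(\phi)\big]\\
&+(c_v\Theta_t+PU_x)\big[(\gamma-1)\Phi(\phi)+\Phi(\zeta)\big].
\end{aligned}
\]
By \eqref{p2}, the last two terms are at most $C\delta\varrho|Z|^2$. This is the only place where the sign of $U^R_x$ is used. Integration over $D_t$ and \eqref{small} give
\[
\int\eta(t)\,dx+\iint_{D_t}\big[\mu\psi_xF+c_v(\theta-\Theta)_xJ\big]\le CN.
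\]
By \eqref{lin}, the double integral equals $\iint_{D_t}(\mu\psi_x^2+\kappa\theta\zeta_x^2)/v+O(N)$.
\end{proof}

\begin{lemma}\label{lem:one}
$\displaystyle\sup_{t\le T}\|Z_x\|^2+\|(\phi_x,\psi_{xx},\zeta_{xx})\|_T^2\le CN$.
\end{lemma}

\begin{proof}
By \eqref{pert} and \eqref{lin},
\begin{equation}\label{heat}
\dot\psi=\frac\mu v\psi_{xx}+O(|Z_x|)+\E,\qquad \dot\zeta=\frac\kappa{c_vv}\zeta_{xx}+O(|Z_x|)+\E.
\end{equation}
Multiply these equations by $-\psi_{xx}$ and $-\zeta_{xx}$. The Dirichlet condition and Lemma \ref{lem:zero} give
\begin{equation}\label{second}
\sup_{t\le T}\|(\psi_x,\zeta_x)\|^2+\|(\psi_{xx},\zeta_{xx})\|_T^2\le C\big(N+\|\phi_x\|_T^2\big).
\end{equation}

Next, $\phi_{xt}=F_x$ and $\mu F_x-\psi_t=p(\zeta_x-\phi_x)+\E$. Hence
\begin{equation}\label{kanel}
\Big(\frac\mu2\phi_x^2-\psi\phi_x\Big)_t+(\psi F)_x+p\phi_x^2=\psi_xF+p\phi_x\zeta_x+\phi_x\E.
\end{equation}
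On the boundary $\dot\phi=0$, so $\sigma\phi_x=-F=-\psi_x/v_-$ there. (This trace, and the integration of \eqref{kanel} in $t$, are justified by \eqref{trace} in the Appendix.) When \eqref{kanel} is integrated over $D_t$, the only boundary term is therefore
\[
\frac{\mu|\sigma|}2\int_0^t\phi_x^2\big|_{\xi=0}\,dt'\le C\|\psi_x\|_T\|\psi_{xx}\|_T\le CN+CN^{1/2}\|\phi_x\|_T,
\]
where we used Lemma \ref{lem:zero} and \eqref{second}. Applying Lemma \ref{lem:zero} to the remaining terms, we find
\[
\sup_{t\le T}\|\phi_x\|^2+\|\phi_x\|_T^2\le CN+CN^{1/2}\|\phi_x\|_T.
\]
The left side is thus at most $CN$, and \eqref{second} completes the proof.
\end{proof}

The last lemma is the one that controls the contact wave.

\begin{lemma}\label{lem:weight}
$\|\sqrt\omega\,Z\|_T^2\le CN$.
\end{lemma}

\begin{proof}
By the two previous lemmas and \eqref{lin},
\begin{equation}\label{known}
\sup_{t\le T}\|Z\|^2+\|(Z_x,F,J)\|_T^2\le CN.
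\end{equation}
Since $(h,r,\psi)$ is an invertible linear function of $Z$, it suffices to estimate these three quantities.

\emph{The entropy.} Let $k=\tau\omega\le1$. Then $k_t=x^2\omega^2$ and $(x\omega)_x=\omega-2x^2\omega^2$, which proves \eqref{key}. Multiplying \eqref{key} by $h^2$ and using $h_t=J_x+f$, we get
\[
\omega h^2=(2kh^2)_t+(x\omega h^2-4khJ)_x-2x\omega hh_x+4(kh)_xJ-4khf.
\]
We have $|x\omega|\le\sqrt\omega$ and $|k_x|\le2\sqrt\omega$. Integration over $D_T$, together with \eqref{small} and \eqref{known}, gives
\begin{equation}\label{wh}
\|\sqrt\omega\,h\|_T^2\le CN+CN^{1/2}\|\sqrt\omega\,h\|_T.
\end{equation}

\emph{The pressure and the velocity.} Since $r_t=J_x+f-\gamma F$,
\[
(r\psi)_t+r(p-P)_x+\gamma\psi F=\psi J_x+\mu rF_x+\psi f-rQ_1.
\]
Put $I=\frac12(Pr^2+\gamma\psi^2/V)$, which is comparable to $r^2+\psi^2$. From $p-P=P(e^r-1)$ and \eqref{flux},
\[
r(p-P)_x+\gamma\psi F=I_x+O\big(|Z|^2(|W_x|+|Z_x|)\big).
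\]
We multiply by
\[
G=\tau^{-1/2}\arctan(x/\sqrt\tau),\qquad G_x=\omega,\quad |G|\le2\tau^{-1/2},\quad |G_t|\le C\tau^{-3/2},
\]
and integrate over $D_T$. All remainders are covered by \eqref{small}, so
\[
\iint_{D_T}\omega I=\Big[\int Gr\psi\,dx\Big]_{t=0}^{t=T}+\iint_{D_T}\big[-G_tr\psi+(G\psi)_xJ+\mu(Gr)_xF\big]+O(N).
\]
Using \eqref{known} and $\omega\le\sqrt\omega$, we conclude that
\begin{equation}\label{wr}
\|\sqrt\omega\,(r,\psi)\|_T^2\le CN+CN^{1/2}\|\sqrt\omega\,(r,\psi)\|_T.
\end{equation}
The lemma follows from \eqref{wh} and \eqref{wr}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $\|Z(0)\|_1\le C\delta_0$. Put $\nu=1/(2C_0)$, and choose $\delta_0,\eps_0$ so small that
\[
2C_0\big(\|Z(0)\|_1^2+\delta\big)<\nu^2.
\]
On the maximal interval of existence, $X(T)$ is continuous and $X(0)<\nu$. As long as $X\le\nu$, Proposition \ref{apriori} gives $X^2\le2C_0(\|Z(0)\|_1^2+\delta)<\nu^2$. Hence $X$ never reaches $\nu$.

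It follows that $v$ and $\theta$ stay bounded below, and that $\|Y-W_+\|_1$ is bounded on bounded time intervals. By Proposition \ref{local} the solution is global, and $X(\infty)\le\nu$. Since $Y-\bar W=(Y-W)-\hat W$, the asserted integrability follows from \eqref{lin} with $T=\infty$.

Finally, $\dot Z\in L^2(D_\infty)$ by \eqref{heat} and $\dot\phi=F+\sigma\phi_x$. Given $t$, choose $t'\in[t,t+1]$ with $\|Z_x(t')\|^2\le\int_t^{t+1}\|Z_x\|^2$. Regard $Z$ as a function of $(t,\xi)$ and apply $\|z\|_\infty^2\le2\|z\|\|z_x\|$ to $Z(t')$ and to $Z(t)-Z(t')$. This gives
\[
\|Z(t)\|_\infty^4\le C\int_t^{t+1}\big(\|Z_x\|^2+\|\dot Z\|^2\big)\longrightarrow0\qquad(t\to\infty).
\]
As $\|\hat W(t)\|_\infty\to0$ too, the theorem is proved.
\end{proof}

\section*{Appendix: Proof of Proposition \ref{local}}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

Let $T\le1$ and $[z]^2=\sup_{t\le T}\|z\|_1^2+\|(z_{xx},\dot z)\|_T^2$. By interpolation,
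\begin{equation}\label{int}
\|z_x\|_{L^2_tL^\infty_x}\le CT^{1/4}[z].
\end{equation}
Consider the pairs $(\tilde u,\tilde\theta)$ that take the prescribed initial and boundary values and satisfy $[(\tilde u-u_+,\tilde\theta-\theta_+)]\le\Lambda$. Extend $v_0$ by $v_-$ to $x<0$, put $t_x=\max(0,x/\sigma)$, and define
\[
v(t,x)=v_0(x)+\int_{t_x}^t\tilde u_x(t',x)\,dt'.
\]
Then
\begin{equation}\label{trace}
v_x(t,x)=v_0'(x)-\frac{\mathbf 1_{x<0}}\sigma\,\tilde u_x(t_x,x)+\int_{t_x}^t\tilde u_{xx}(t',x)\,dt'.
\end{equation}
In particular, for almost every $x$ the function $v_x$ is absolutely continuous in $t$, and its boundary trace is $-\tilde u_x/\sigma$. By \eqref{int} and \eqref{trace}, $v-v_+\in C([0,T];H^1)$ and $\sup_t\|v-v_0\|_1\le CT^{1/4}\Lambda$. Moreover $v$ depends on $\tilde u$ with Lipschitz constant $CT^{1/4}$. For small $T$ we thus have $v\ge1/(2M)$.

Now solve, with the prescribed initial and boundary values,
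\[
\begin{aligned}
\dot u-\frac\mu vu_{xx}&=\sigma\tilde u_x-\Big(\frac{R\tilde\theta}v\Big)_x-\mu\frac{\tilde u_xv_x}{v^2},\\
c_v\dot\theta-\frac\kappa v\theta_{xx}&=c_v\sigma\tilde\theta_x-\frac{R\tilde\theta\tilde u_x}v-\kappa\frac{\tilde\theta_xv_x}{v^2}+\mu\frac{\tilde u_x^2}v.
\end{aligned}
\]
For an equation $\dot z-az_{xx}=b$ with zero boundary value and $a$ bounded above and below, multiplication by $-z_{xx}$ gives $[z]\le C(\|z(0)\|_1+\|b\|_T)$. The method of continuity, starting from the heat equation, then gives solvability. Nonzero boundary values are removed by subtracting a fixed smooth function of $\xi$.

By \eqref{int}, the right sides above have $L^2(D_T)$ norm at most $C_\Lambda T^{1/4}$, and they depend on $(\tilde u,\tilde\theta)$ with Lipschitz constant $C_\Lambda T^{1/4}$. In the equation for a difference of two solutions, the additional terms $(1/v_1-1/v_2)(u_{xx},\theta_{xx})$ carry the same small factor. For $\Lambda=\Lambda(M)$ large and $T=t_0(M)$ small, the map $(\tilde u,\tilde\theta)\mapsto(u,\theta)$ is therefore a contraction of our set into itself. Its fixed point solves \eqref{ns}. The temperature stays positive because, at fixed $\xi$, $\|\theta(t)-\theta_0\|_\infty\le C\Lambda T^{1/4}$. The same difference estimate gives uniqueness. \qed

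\end{document}
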